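\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}

\newcommand{\Worst}{\operatorname{Worst}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\spr}{\operatorname{sp}}
\newcommand{\uhr}{\mathbin{\upharpoonright}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Hb}{\overline{H}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\begin{document}

\title[Lowering effective dimension: all possible profiles]{Lowering effective dimension:\\All possible profiles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $X\in2^\omega$, let $R_X(x)$ be the least effective dimension of a sequence within Besicovitch distance $x$ of $X$. Goh, Miller, Soskova, and Westrick determined the possible values of $R_X$ at a single radius, given $\dim(X)$. We determine all possible functions $R_X$. Apart from a boundary value, they are characterized by two monotonicity conditions, and the earlier bounds are what these conditions say when one of the two radii being compared is $0$. The function $R_X$ need not be convex, but every convex one is realized by a sequence whose Hausdorff and packing dimensions agree.

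We also answer both questions posed by those authors. Being as close as possible to dimension $1$ neither implies nor follows from being as far as possible from the lower dimensions. Every Bernoulli random occurs as a nearest point when dimension is raised, and every codeword when it is lowered, at each feasible distance. Finally, we show that the natural analogue of our classification for raising dimension is false.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ denote prefix-free Kolmogorov complexity and $\Delta$ Hamming distance. For $X,Y\in2^\omega$, the \emph{effective dimension} and the \emph{Besicovitch distance} are
\[
\dim(X)=\liminf_{n\to\infty}\frac{K(X\uhr n)}{n},\qquad
d(X,Y)=\limsup_{n\to\infty}\frac{\Delta(X\uhr n,Y\uhr n)}{n}.
\]
The density of changes needed to give $X$ dimension $t$ is
\[
d(X,t)=\inf\{d(X,Y):\dim(Y)=t\}.
\]
This quantity was first studied by Greenberg, Miller, Shen, and Westrick~\cite{GMSW}. Its range for fixed $\dim(X)$ and $t$ was completely determined by Goh, Miller, Soskova, and Westrick~\cite{GoMSW}, whose main result is the upper endpoint in item (2) below. Here $H$ is binary entropy and $H^{-1}$ takes values in $[0,1/2]$.

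\begin{thm}[{\cite[Theorems 1.3 and 1.4]{GoMSW}}]\label{thm:old}
Let $X$ range over the sequences of dimension $s$.
\begin{enumerate}
\item If $t>s$, the set of values of $d(X,t)$ is $[H^{-1}(t-s),\,H^{-1}(t)-H^{-1}(s)]$.
\item If $t<s$, it is $[H^{-1}(s-t),\,\Worst(s,t)]$, where, with $c=1-2^{s-1}$,
\[
\Worst(s,t)=\begin{cases}H^{-1}(1-t)&\text{if }t\le1-H(c),\\[2pt]
\frac{c}{s-1+H(c)}(s-t)&\text{if }t>1-H(c).\end{cases}
\]
\end{enumerate}
\end{thm}

This theorem treats one target dimension at a time. It does not say how the cost of erasing some of the information in $X$ constrains the cost of erasing more of it, or less. We find all such constraints. Define the \emph{profile} of $X$ by
\[
R_X(x)=\inf\{\dim(Y):d(X,Y)\le x\},\qquad 0\le x\le1/2.
\]
Then $R_X(0)=\dim(X)$. We will see that the infimum is attained, and that for $t\le\dim(X)$ the distance $d(X,t)$ is the least $x$ with $R_X(x)=t$. Classifying profiles is therefore the same as classifying the functions $t\mapsto d(X,t)$ on $[0,\dim(X)]$.

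Let $\T=\{(x,t):0\le x\le1/2,\ 0\le t\le1-H(x)\}$. For $(x,t)\in\T$, let $c(x,t)$ be the unique $c\in[x,1/2]$ such that
\[
c^{x}(1-c)^{1-x}=2^{t-1},
\]
where $0^0=1$. Geometrically, the tangent drawn rightwards from $(x,t)$ to the graph of $1-H$ touches it above $c(x,t)$. Note that $c(0,s)=1-2^{s-1}$. Our main theorem is the following.

\begin{thm}\label{thm:main}
A function $R\colon[0,1/2]\to[0,1]$ is the profile of some $X\in2^\omega$ if and only if
\begin{enumerate}
\item $R(1/2)=0$,
\item $R(x)+H(x)$ is nondecreasing, and
\item $c(x,R(x))$ is nondecreasing.
\end{enumerate}
If $R$ is convex, then \textup{(3)} follows from \textup{(1)} and \textup{(2)}, and $X$ can be taken to have dimension exactly $R(0)$.
\end{thm}

Conditions (1) and (2) put the graph of $R$ inside $\T$, so (3) makes sense. A sequence has dimension \emph{exactly} $s$ if $K(X\uhr n)/n$ converges to $s$.

The two bounds in Theorem~\ref{thm:old}(2) come from comparing $x$ with $0$ in conditions (2) and (3), respectively. Theorem~\ref{thm:main} also gives the joint range of any finite number of values of $R_X$ (Corollary~\ref{cor:finite}), and it shows that profiles need not be convex.

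The corresponding problem for finite strings was solved by Vereshchagin and Vit\'anyi~\cite{VV}. After normalization and up to $o(1)$, the profiles of strings are the nonincreasing functions that satisfy (1) and (2). So condition (3) is the entire difference between strings and infinite sequences.

Our methods also settle the two questions asked in~\cite{GoMSW}. There, $X$ is called \emph{optimally dimension $s$} if it has dimension exactly $s$ and $d(X,1)=H^{-1}(1-s)$. Question~4.7 of that paper asks whether such sequences must attain $\Worst(s,t)$, and whether this characterizes them. Both implications fail, and we find precisely how badly the first can fail. Write $a*b=a(1-b)+b(1-a)$.

\begin{thm}\label{thm:optimal}
Fix $s\in(0,1)$ and let $p=H^{-1}(1-s)$.
\begin{enumerate}
\item If $X$ is optimally dimension $s$, then $R_X(x)\ge1-H(x*p)$ for all $x$. There is such an $X$ with equality for all $x$, and it has $d(X,t)<\Worst(s,t)$ for every $t\in(0,s)$.
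\item There is an $X$ of dimension exactly $s$ with $d(X,t)=\Worst(s,t)$ for every $t<s$, but $d(X,1)>p$.
\end{enumerate}
\end{thm}

Question~5.3 of~\cite{GoMSW} asks whether the values in Theorem~\ref{thm:old} can be realized with a prescribed nearest point. Both of its parts have positive answers. The case $t=1$ of the first part is contained in \cite[Theorem~1.5]{GoMSW}. Codewords are recalled in Section~\ref{sec:prelim}.

\begin{thm}\label{thm:nearest}
Let $s,t\in[0,1]$, and suppose that either
\begin{enumerate}
\item $t>s$, $r\in[H^{-1}(t-s),H^{-1}(t)-H^{-1}(s)]$, and $Y$ is a Bernoulli $H^{-1}(t)$-random, or
\item $t<s$, $r\in[H^{-1}(s-t),\Worst(s,t)]$, and $Y$ is a $t$-codeword.
\end{enumerate}
Then some $X$ of dimension exactly $s$ has $d(X,t)=d(X,Y)=r$.
\end{thm}

We do not classify the functions $t\mapsto d(X,t)$ for $t>\dim(X)$. The finite version of that problem was recently studied, and left open, by Kozachinskiy and Vereshchagin~\cite{KV}; see also Posobin and Shen~\cite{PS} for the effect of random changes. We do show that the answer suggested by our proof of Theorem~\ref{thm:main} is wrong (Proposition~\ref{prop:raising}).

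Section~\ref{sec:codes} builds the codes behind our lower bounds. The two directions of Theorem~\ref{thm:main} are Theorems~\ref{thm:necessary} and~\ref{thm:sufficient}. Theorem~\ref{thm:optimal} is proved in Section~\ref{sec:optimal}, and Theorem~\ref{thm:nearest} in Section~\ref{sec:nearest}.

\section{Preliminaries}\label{sec:prelim}

Strings and sequences are added bitwise modulo $2$. The \emph{weight} $\wt(\sigma)$ is the number of 1's in $\sigma$, and $d(\sigma,\tau)=\Delta(\sigma,\tau)/n$ for $\sigma,\tau\in2^n$. Logarithms have base $2$.

\subsection*{Entropy, complexity, and chunks}

Put $\Hb(x)=H(\min\{x,1/2\})$. Let $B_r(z)$ be the Hamming ball of radius $r$ around $z\in2^n$, and $V(n,r)$ its size. Uniformly in $0\le r\le n$,
\[
\log V(n,r)=\Hb(r/n)n\pm O(\log n),\qquad \log\tbinom nr=H(r/n)n\pm O(\log n).
\]
In particular, for $\sigma,\tau\in2^n$,
\begin{equation}\label{eq:close}
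K(\tau)\le K(\sigma)+\Hb(d(\sigma,\tau))n+O(\log n).
\end{equation}
We use symmetry of information freely; see~\cite{DH}. The effective packing dimension is $\dim_P(X)=\limsup_nK(X\uhr n)/n$.

Following~\cite{GoMSW}, let $n_j=\sum_{i<j}i$. The $i$th \emph{chunk} $X_i\in2^i$ of $X$ consists of the bits in positions $[n_i,n_{i+1})$. Since $n_{j+1}/n_j\to1$, dimensions and distances can be computed along the lengths $n_j$. Spending $O(\log i)$ bits on each chunk $i<j$ costs only $o(n_j)$.

\subsection*{Probabilistic estimates}

If $\xi$ is a sum of independent random variables with values in $[0,M]$, then
\begin{equation}\label{eq:chernoff}
P(\xi\ge2E\xi+kM)\le2^{-k}.
\end{equation}
Indeed, $2^y\le1+y$ on $[0,1]$, so $E2^{\xi/M}\le\exp(E\xi/M)\le2^{2E\xi/M}$, and Markov's inequality applies.

If $\zeta_j$ are random finite objects with laws $P_j$, and $\sigma_j$ are fixed strings, then Kraft's inequality and the Borel--Cantelli lemma show that almost surely
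\begin{equation}\label{eq:random}
K(\zeta_j\mid\sigma_j)\ge-\log P_j(\zeta_j)-2\log j\quad\text{for all large }j.
\end{equation}

Let $\mu_p$ be the Bernoulli measure. If $0<p<1/2$ and $w\in2^n$ has weight at most $xn$, then
\begin{equation}\label{eq:mu}
-\log\mu_p(w)\le\bigl(H(p)+H'(p)(x-p)\bigr)n.
\end{equation}
A Bernoulli $p$-random $Y$ has dimension exactly $H(p)$, and $\wt(Y_i)/i\to p$ \cite[Propositions 2.2 and 2.3]{GoMSW}.

\subsection*{Covering codes and codewords}

\begin{lem}[{\cite[Lemma 3.1]{GoMSW}}]\label{lem:C}
There is a computable family of sets $C^n_r\subseteq2^n$, for $0\le r\le n$, such that every string of length $n$ is within distance $r$ of $C^n_r$,
\[
2^n/V(n,r)\le|C^n_r|\le(n+2)2^n/V(n,r),
\]
and $|C^n_r\cap B_q(z)|\le5(n+1)\max\{1,V(n,q)/V(n,r)\}$ for all $q$ and $z$.
\end{lem}

A \emph{$t$-codeword} is a sequence $Y$ with $Y_i\in C^i_{r_i}$ for all $i$, where $r_i/i\to H^{-1}(1-t)$ and some $Z$ of dimension $1$ has $\Delta(Y_i,Z_i)\le r_i$ for all $i$. Such a $Y$ has dimension exactly $t$ \cite[Proposition 3.3]{GoMSW}.

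We also need the ball covering lemma of \cite[Lemma 5]{VV}, with control over the weights of the centers. We include the standard argument.

\begin{lem}\label{lem:cover}
For $n\ge1$ and $a,b\in[0,1/2]$ there is a set $Q=Q(n,a,b)\subseteq2^n$ of strings of weight at most $an$ such that every string of weight at most $(a*b)n$ is within distance $bn+1$ of $Q$, and
\[
\log|Q|\le(H(a*b)-H(b))n+O(\log n),\qquad K(Q)=O(\log n).
\]
The implied constants are absolute.
\end{lem}

\begin{proof}
The string $0^n$ covers all weights up to $bn$. Fix an integer $w$ with $bn<w\le(a*b)n$, and write $w=(a'*b)n$ with $a'\le a$. Put $\alpha=\lfloor a'(1-b)n\rfloor$, $\beta=\lfloor a'bn\rfloor$, and $k=\alpha+\beta\le an$. Call strings of weights $k$ and $w$ \emph{neighbors} if they have exactly $\alpha$ many 1's in common. Neighbors are at distance $\beta+w-\alpha\le bn+1$. A string of weight $k$ has
\[
\binom k\beta\binom{n-k}{w-\alpha}\ge2^{H(b)n-O(\log n)}
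\]
neighbors, since $\beta=bk\pm O(1)$ and $w-\alpha=b(n-k)\pm O(1)$. By symmetry, a uniformly random string of weight $k$ is a neighbor of a given string of weight $w$ with probability $\pi\ge2^{(H(b)-H(a*b))n-O(\log n)}$. So $\lceil n/\pi\rceil$ independent choices fail to cover weight $w$ with probability at most $2^n\exp(-n)<1$. Take the union over $w$.

The weight and covering requirements depend only on four integers bounded by $n$. Hence the first set of least size that meets them has complexity $O(\log n)$.
\end{proof}

Note that whenever $0\le b\le q\le1/2$, there is an $a\in[0,1/2]$ with $a*b=q$.

\subsection*{Admissible functions}

Call $R$ \emph{admissible} if it satisfies conditions (1)--(3) of Theorem~\ref{thm:main}. For $0<c\le1/2$, the tangent line to $1-H$ at $c$ is
\[
L_c(x)=1+x\log c+(1-x)\log(1-c).
\]
As $c$ runs from $x$ to $1/2$, the value $L_c(x)$ decreases strictly from $1-H(x)$ to $0$. Thus $c(x,t)$, which solves $L_c(x)=t$, is well defined and is decreasing in $t$. For $(e,t)\in\T$ and $c=c(e,t)$, define $\Phi_{e,t}\colon[0,1]\to[0,1]$ by
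\[
\Phi_{e,t}(x)=\begin{cases}t+H(e)-H(x)&\text{if }x\le e,\\
L_c(x)&\text{if }e<x<c,\\
1-\Hb(x)&\text{if }x\ge c.\end{cases}
\]
The pieces fit together continuously. Their derivatives are $-H'(x)$, $-H'(c)$, and $-\Hb{}'(x)$. So $\Phi_{e,t}$ is convex and nonincreasing, and $\Phi_{e,t}+\Hb$ is nondecreasing. It follows that
\begin{equation}\label{eq:Phi}
\Phi_{e,t}(x)\le\min\bigl\{\,t+\max\{0,H(e)-\Hb(x)\},\ 1-\Hb(x)\,\bigr\}.
\end{equation}
For $t<s$, the number $\Worst(s,t)$ is the least $x$ with $\Phi_{0,s}(x)=t$.

\begin{lem}\label{lem:admissible}\
\begin{enumerate}
\item[(a)] Let $(e,t),(x,u)\in\T$. If $x\le e$, then $u\le\Phi_{e,t}(x)$ if and only if $u+H(x)\le t+H(e)$. If $x\ge e$, then $u\le\Phi_{e,t}(x)$ if and only if $c(x,u)\ge c(e,t)$.
\item[(b)] A function $R$ satisfying conditions \textup{(1)} and \textup{(2)} is admissible if and only if $R(x)\le L_c(x)$ whenever $e<x<c=c(e,R(e))$. This holds if $R$ is convex. In particular, each $\Phi_{e,t}$ is admissible on $[0,1/2]$.
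\item[(c)] If $R$ is admissible, then $R\le\Phi_{e,R(e)}$ for every $e$, and $R$ is nonincreasing and continuous.
\end{enumerate}
\end{lem}

\begin{proof}
The first claim of (a) is the definition. In the second, both sides hold if $x\ge c(e,t)$; otherwise use that $L_c(x)$ is strictly decreasing in $c\in[x,1/2]$. The equivalence in (b) follows from (a). For convex $R$, observe that $R(e)=L_c(e)$ and $R(c)\le1-H(c)=L_c(c)$. The inequality in (c) also follows from (a), and it gives $0\le R(e)-R(x)\le H(x)-H(e)$ for $e\le x$.
\end{proof}

So $\Phi_{e,t}$ is the largest admissible function through $(e,t)$.

\section{Covering codes with added noise}\label{sec:codes}

We will realize $\Phi_{e,t}$ by adding noise of density $e$ to a $t$-codeword. Drawing the noise from a second code lets us control the total amount of information as well. This is a form of superposition coding~\cite{Cover}; unions of balls around codewords are also used in~\cite{KV}.

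A \emph{list} in $2^n$ is a nonempty finite sequence $F$ of strings of length $n$, with repetitions allowed. It has $|F|$ entries. We regard sets as lists in lexicographic order, and write $C+D$ for the list of all $|C||D|$ sums of an entry of $C$ and an entry of $D$. The \emph{spread} of $F$ is the nonnegative function
\[
\spr_F(x)=-\frac1n\log\max_{z\in2^n}\frac{|\{a:d(F(a),z)\le x\}|}{|F|},\qquad0\le x\le1.
\]

\begin{defn}
A \emph{source} is a sequence of lists $F_i$ in $2^i$ with $K(F_i)=O(\log i)$ and $\log|F_i|=O(i)$. A sequence $X$ is \emph{typical} for it if $X_i=F_i(a_i)$ for some indices $a_i$ such that
\[
K(a_1,\dots,a_{j-1})\ge\sum_{i<j}\log|F_i|-o(n_j).
\]
\end{defn}

By~\eqref{eq:random}, independent uniform indices almost surely give a typical sequence. By the same fact and symmetry of information, if $Y$ is typical for $\langle C_i\rangle$ and $\langle D_i\rangle$ is another source, then there is a $W$, with each $W_i$ an entry of $D_i$, such that $Y+W$ is typical for $\langle C_i+D_i\rangle$.

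The next lemma abstracts the argument of \cite[Theorem 4.6]{GoMSW}.

\begin{lem}\label{lem:spread}
If $X$ is typical for $\langle F_i\rangle$, then for every $Z\in2^\omega$,
\[
K(Z\uhr n_j)\ge\sum_{i<j}i\,\spr_{F_i}(d(X_i,Z_i))-o(n_j).
\]
Consequently, if $\Psi\colon[0,1]\to\mathbb R$ is continuous, convex, and nonincreasing, and $\spr_{F_i}\ge\Psi-o(1)$ uniformly, then $R_X\ge\Psi$ on $[0,1/2]$.
\end{lem}

\begin{proof}
Given $Z\uhr n_j$, we can specify each $a_i$, for $i<j$, by giving $F_i$, the number $\Delta(X_i,Z_i)$, and the rank of $a_i$ among the indices whose entries are within that distance of $Z_i$. This takes at most $\log|F_i|-i\spr_{F_i}(d(X_i,Z_i))+O(\log i)$ bits, so typicality gives the first claim. For the second, Jensen's inequality yields $K(Z\uhr n_j)/n_j\ge\Psi(d(X\uhr n_j,Z\uhr n_j))-o(1)$.
\end{proof}

\begin{lem}\label{lem:noisy}
Let $(e,t)\in\T$ and $S\in[t,1]$. Let $C_n=C^n_{r_n}$, where $r_n/n\to H^{-1}(1-t)$. There are lists $D_n$ of $2^{\lceil(S-t)n\rceil}$ strings, each of length $n$ and weight $\lfloor en\rfloor$, such that
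\[
\spr_{C_n+D_n}\ge\min\{S,\Phi_{e,t}\}-o(1)
\]
uniformly on $[0,1]$. Moreover, $K(C_n,D_n)=O(\log n)$ with an absolute constant.
\end{lem}

\begin{proof}
Write $C=C_n$, $r=r_n$, $\ell=\lfloor en\rfloor$, and $N=2^{\lceil(S-t)n\rceil}$. The sphere of radius $h$ around $z$ lies in a ball of radius $\min\{h,n-h\}$, centered at $z$ or at its complement. That ball has size at most $(n+1)\binom nh$. By Lemma~\ref{lem:C}, the sphere contains at most $5(n+1)\bigl(1+(n+1)\binom nh/V(n,r)\bigr)$ elements of $C$. Summing over $h$, we see that if $g\colon2^n\to[0,\infty)$ depends only on weight, then
\begin{equation}\label{eq:radial}
\sum_{u\in C}g(u+z)\le5(n+1)^2\Bigl(\max g+\frac1{V(n,r)}\sum_{w\in2^n}g(w)\Bigr).
\end{equation}

Fix $z$ and $q$, and let $v$ be a uniformly random string of weight $\ell$. The random variable $|C\cap B_q(z+v)|$ is at most
\[
M_q=5(n+1)\bigl(1+V(n,q)/V(n,r)\bigr).
\]
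Its mean is $\sum_{u\in C}g(u+z)$, where $g(w)=P(\wt(w+v)\le q)$. This $g$ depends only on weight, has sum $V(n,q)$, and is bounded by $\min\{1,V(n,q)/\binom n\ell\}$. By~\eqref{eq:radial}, the mean is at most
\[
m_q=5(n+1)^2\Bigl(\min\bigl\{1,V(n,q)/\tbinom n\ell\bigr\}+V(n,q)/V(n,r)\Bigr).
\]

Let $D$ consist of $N$ independent copies of $v$. There are at most $2^{2n}$ pairs $(z,q)$. So by~\eqref{eq:chernoff}, with probability at least $1/2$, every ball $B_q(z)$ contains at most $2Nm_q+(2n+1)M_q$ entries of $C+D$. Let $D_n$ be the first list of $N$ strings of weight $\ell$ with this property. It can be computed from $n$, $r$, $\ell$, and $\log N$.

Since $|C|V(n,r)\ge2^n$, the fraction of the entries of $C+D_n$ that lie in $B_q(z)$ is at most
\[
O(n^2)\cdot\left(\frac1{|C|N}+\frac{\min\{1,V(n,q)/\binom n\ell\}}{|C|}+\frac{V(n,q)}{2^n}\right).
\]
We have $\log|C|=tn\pm o(n)$. For $q=\lfloor xn\rfloor$, applying $-\frac1n\log$ to the three terms gives, up to $o(1)$,
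\[
S,\qquad t+\max\{0,H(e)-\Hb(x)\},\qquad 1-\Hb(x).
\]
Now use~\eqref{eq:Phi}.
\end{proof}

\section{Decreasing dimension}\label{sec:necessary}

In this section we prove one direction of the main theorem.

\begin{thm}\label{thm:necessary}
Every profile is admissible.
\end{thm}

Here is the idea. Suppose $Y$ is within distance $e$ of $X$. If we are allowed a larger distance, we follow $Y$ to a point where its complexity is low and then switch to a covering code. This is the strategy of \cite[Theorem 4.5]{GoMSW}, with $Y$ in place of $X$, and it gives condition (3). If we are allowed a smaller distance, we must add information to $Y$ in order to move it towards $X$. The difficulty is that $Y$ may differ from $X$ very unevenly, while the new distance must be respected on every initial segment. We pad the local distances to make their average $e$, and then shrink all of them by the same factor.

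First we reduce the problem to finite strings.

\begin{lem}\label{lem:glue}
Fix $X\in2^\omega$ and $x,t\in[0,1]$. Suppose that for each $\eps>0$ there are arbitrarily large $n$ and strings $\tau\in2^n$ with
\[
K(\tau)\le(t+\eps)n\quad\text{and}\quad\Delta(X\uhr m,\tau\uhr m)\le xm+\eps n\ \text{ for all }m\le n.
\]
Then some $Y$ has $\dim(Y)\le t$ and $d(X,Y)\le x$. In particular, the infimum defining $R_X(x)$ is attained.
\end{lem}

\begin{proof}
Put $\ell_0=0$, and for $\eps=1/k$ choose such a string $\tau_k$ of length $\ell_k>k\ell_{k-1}$. From the set of positions at which $\tau_k$ differs from $X$, delete the first $\ell_{k-1}+\lceil\ell_k/k\rceil$, or all of them if there are fewer. The remaining set $J_k$ lies in $[\ell_{k-1},\ell_k)$, and $|J_k\cap[0,m)|\le\max\{0,xm-\ell_{k-1}\}$ for $m\le\ell_k$. Let $Y$ differ from $X$ exactly on $\bigcup_kJ_k$. By induction on $k$, for $\ell_{k-1}<m\le\ell_k$ we have
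\[
\Delta(X\uhr m,Y\uhr m)\le x\ell_{k-1}+\max\{0,xm-\ell_{k-1}\}\le xm.
\]
Also $\Delta(Y\uhr\ell_k,\tau_k)=o(\ell_k)$, so $\dim(Y)\le t$ by~\eqref{eq:close}.

When $t=R_X(x)$, the hypothesis is witnessed by initial segments of sequences within distance $x$ of $X$ that have dimension less than $t+\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:necessary}]
For condition (1), replace each chunk of $X$ by a nearest constant string. For the other two, fix $e\in[0,1/2]$, let $t=R_X(e)$, and take $Y$ with $d(X,Y)\le e$ and $\dim(Y)=t$. Below, $j$ tends to infinity through values for which $K(Y\uhr n_j)/n_j\to t$.

\emph{Condition} (2). Let $0\le x<e$ and $\kappa=x/e$. Complementing some chunks of $Y$ changes $K(Y\uhr n_j)$ by only $O(j)$, so we may assume that $d(X_i,Y_i)\le1/2$ for all $i$. We claim that for each $j$ there are numbers $\delta_i\in[d(X_i,Y_i),1/2]$, for $i<j$, such that the sums $A(h)=\sum_{i<h}i(\delta_i-e)$ satisfy
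\begin{equation}\label{eq:pad}
\max_{h\le j}A(h)\le o(n_j)\qquad\text{and}\qquad A(j)\ge0.
\end{equation}
The choice $\delta_i=d(X_i,Y_i)$ has the first property. If it lacks the second, continuously increase $\delta_{j-1}$ up to $1/2$, then $\delta_{j-2}$, and so on, stopping when $A(j)=0$. This must happen because $e\le1/2$. Let $i_0$ be the least index altered. For $h\le i_0$ the sum $A(h)$ is unchanged. For $h>i_0$ we have $A(h)\le A(j)=0$, since the terms with $i>i_0$ are nonnegative. This proves the claim.

Let $\phi(\delta)=H(\delta)-H(\kappa\delta)$. Apply Lemma~\ref{lem:cover} with $b=\kappa\delta_i$ and $a*b=\delta_i$ to find $v_i$ within distance $\kappa\delta_ii+1$ of $X_i+Y_i$, with $K(v_i)\le\phi(\delta_i)i+O(\log i)$. Let $\tau\in2^{n_j}$ have chunks $Y_i+v_i$. By~\eqref{eq:pad},
\[
\Delta(X\uhr m,\tau\uhr m)\le\kappa em+o(n_j)=xm+o(n_j)
\]
uniformly for $m\le n_j$. The function $\phi$ is concave, because
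\[
\phi''(\delta)\ln2=-\frac1{\delta(1-\delta)}+\frac\kappa{\delta(1-\kappa\delta)}\le0.
\]
By~\eqref{eq:pad} again, $\sum_{i<j}i\delta_i/n_j\to e$. So Jensen's inequality gives $K(\tau)\le(t+\phi(e))n_j+o(n_j)$. By Lemma~\ref{lem:glue}, $R_X(x)\le R_X(e)+H(e)-H(x)$.

\emph{Condition} (3). Let $c=c(e,t)$ and $e<x<c$, and write $x=\alpha e+(1-\alpha)c$. Let $k$ be least with $n_k\ge n_j/\alpha$, so that $n_j/n_k\to\alpha$. Extend $Y\uhr n_j$ to $\tau\in2^{n_k}$ by taking as $i$th chunk, for $j\le i<k$, an element of $C^i_{\lfloor ci\rfloor}$ within distance $ci$ of $X_i$. Then
\[
K(\tau)\le\bigl(\alpha t+(1-\alpha)(1-H(c))\bigr)n_k+o(n_k)=L_c(x)n_k+o(n_k).
\]
For $m\le n_j$ we have $\Delta(X\uhr m,\tau\uhr m)\le em+o(n_k)$. For $n_j\le m\le n_k$ we have $n_j\ge\alpha m-o(n_k)$, and hence
\[
\Delta(X\uhr m,\tau\uhr m)\le en_j+c(m-n_j)+o(n_k)\le xm+o(n_k).
\]
Lemma~\ref{lem:glue} gives $R_X(x)\le L_c(x)$, which suffices by Lemma~\ref{lem:admissible}(b).
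\end{proof}

Profiles are therefore continuous and nonincreasing, and their values are attained. So for $t\le\dim(X)$, the distance $d(X,t)$ is the least $x$ with $R_X(x)=t$, and a nearest sequence of dimension $t$ exists. We also find that worst case behavior can be detected at a single radius.

\begin{cor}\label{cor:worst}
Let $\dim(X)=s\in(0,1)$ and $c=1-2^{s-1}$. Then $d(X,t)=\Worst(s,t)$ for all $t<s$ if and only if $R_X(c)=1-H(c)$.
\end{cor}

\begin{proof}
The first statement says that $R_X=\Phi_{0,s}$, which implies the second. Conversely, if $R_X(c)=1-H(c)$, then $R_X=1-H$ on $[c,1/2]$ by conditions (1) and (2). Also $c(x,R_X(x))$ equals $c$ at both $x=0$ and $x=c$, so $R_X=L_c$ on $[0,c]$ by condition (3).
\end{proof}

\section{All admissible profiles occur}\label{sec:sufficient}

An admissible $R$ is the pointwise minimum of the functions $\Phi_{e,R(e)}$. Since dimension is a lower limit, it is natural to realize these functions one after another on longer and longer stretches. Some care is needed: an initial segment containing substantial parts of two stretches would allow an opponent to average two of the functions, and so possibly to get below $R$. We prevent this by separating the stretches with buffers that are at least as hard to simplify as any of them.

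\begin{thm}\label{thm:sufficient}
Every admissible $R$ is the profile of some $X$. If $R$ is convex, then $X$ can be taken to have dimension exactly $R(0)$.
\end{thm}

\begin{proof}
Extend $R$ by $0$ to $[0,1]$. Let $e_1,e_2,\dots$ list each rational in $[0,1/2]$ infinitely often, and put $t_k=R(e_k)$. If $R$ is convex, let $S=R(0)$ and $\Psi_k=R$. Otherwise let $S=1$ and $\Psi_k=\Phi_{e_k,t_k}$. In either case $\Psi_k$ is convex, and by Lemma~\ref{lem:admissible}(c) and~\eqref{eq:Phi},
\begin{equation}\label{eq:sandwich}
R\le\Psi_k\le\min\{S,\Phi_{e_k,t_k},\Phi_{0,S}\}.
\end{equation}

For $k\ge1$, let $F^k_i=C^k_i+D^k_i$ be the lists given by Lemma~\ref{lem:noisy} for $(e_k,t_k)$ and $S$. Let $F^0_i$ be those for $(0,S)$ and $S$; they will be the buffers. Choose $1=b_0<a_1<b_1<a_2<\cdots$ such that $n_{a_k}\ge kn_{b_{k-1}}$, $n_{b_k}\ge kn_{a_k}$, and for all $i\ge a_k$,
\[
\spr_{F^k_i}\ge\Psi_k-\tfrac1k,\qquad\log|C^k_i|\le(t_k+\tfrac1k)i,\qquad\log|F^k_i|\le(S+\tfrac1k)i.
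\]
Put $F_i=F^k_i$ if $a_k\le i<b_k$, and $F_i=F^0_i$ if there is no such $k$. This is a source, because the complexity bound in Lemma~\ref{lem:noisy} has an absolute constant. Let $X$ be typical for it. Describing each chunk by its index shows that $\dim_P(X)\le S$. So it is enough to prove that $R_X=R$.

Let $Z$ be any sequence, and let $a_k\le j<a_{k+1}$. The chunks with $i<b_{k-1}$ have total length at most $n_j/k$. For $b_{k-1}\le i<j$, the list $F_i$ is either $F^k_i$ or $F^0_i$. By~\eqref{eq:sandwich}, $\spr_{F^0_i}\ge\Psi_k-o(1)$ as $i\to\infty$, uniformly in $k$. Lemma~\ref{lem:spread}, Jensen's inequality for $\Psi_k$, and~\eqref{eq:sandwich} now give
\begin{align*}
\frac{K(Z\uhr n_j)}{n_j}&\ge\sum_{i<j}\frac i{n_j}\Psi_k(d(X_i,Z_i))-\frac2k-o(1)\\
&\ge R\bigl(d(X\uhr n_j,Z\uhr n_j)\bigr)-\frac2k-o(1).
\end{align*}
As $R$ is continuous and nonincreasing, $d(X,Z)\le x$ implies $\dim(Z)\ge R(x)$. Thus $R_X\ge R$.

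Conversely, fix a rational $e\in[0,1/2]$. Whenever $e_k=e$ and $a_k\le i<b_k$, write $X_i=u_i+v_i$ with $u_i$ from $C^k_i$ and $v_i$ from $D^k_i$, and put $Z_i=u_i$. For all other $i$, put $Z_i=X_i$. Then $d(X,Z)\le e$, and for the infinitely many $k$ with $e_k=e$,
\[
K(Z\uhr n_{b_k})\le n_{a_k}+(R(e)+1/k)n_{b_k}+o(n_{b_k}).
\]
So $R_X(e)\le R(e)$. Both functions are continuous, so $R_X=R$.
\end{proof}

Together with Theorem~\ref{thm:necessary} and Lemma~\ref{lem:admissible}(b), this proves Theorem~\ref{thm:main}. Since $c(x,t)$ is decreasing in $t$, a minimum of finitely many admissible functions is admissible. This has the following consequence.

\begin{cor}\label{cor:finite}
Let $(x_1,t_1),\dots,(x_k,t_k)\in\T$ with $x_1<\dots<x_k$. Some $X$ has $R_X(x_i)=t_i$ for all $i$ if and only if both $t_i+H(x_i)$ and $c(x_i,t_i)$ are nondecreasing in $i$.
\end{cor}

\begin{proof}
Necessity is Theorem~\ref{thm:necessary}. For sufficiency, Lemma~\ref{lem:admissible}(a) shows that $\min_i\Phi_{x_i,t_i}$ passes through all of the points.
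\end{proof}

For a nonconvex profile, take $0<s<1$ and $H^{-1}(s)<e<1/2$, and let $c=1-2^{s-1}$. The function $\min\{\Phi_{0,s},\Phi_{e,0}\}$ agrees with the line $L_c$ near $0$, but lies strictly below that line at $c$.

\begin{question}
Which nonconvex admissible functions $R$ are profiles of sequences of dimension exactly $R(0)$?
\end{question}

\section{Independence of optimality and worst case behavior}\label{sec:optimal}

Throughout this section, $s\in(0,1)$, $p=H^{-1}(1-s)$, and $c=1-2^{s-1}$. The three propositions below prove Theorem~\ref{thm:optimal}.

\begin{prop}\label{prop:opt-lower}
If $X$ is optimally dimension $s$, then $R_X(x)\ge1-H(x*p)$ for all $x\in[0,1/2]$.
\end{prop}

\begin{proof}
Let $d(X,Z)\le x$ and $\delta>0$. Choose $\eps\in(0,\delta)$ with $\eps(1+H'(p))<2\delta^2$, and $Y$ of dimension $1$ with $d(X,Y)<p+\eps$. For large $n$, put $\sigma=X\uhr n$ and
\[
G=\{w\in2^n:\wt(w)\le(p+\eps)n\text{ and }K(\sigma+w)\ge(1-\eps)n\}.
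\]
This set contains $\sigma+(Y\uhr n)$. Given $\sigma$ and $O(\log n)$ further bits, we can enumerate the complement of $G$ until at most $2^{\lceil\log|G|\rceil}$ strings remain. Hence $K(Y\uhr n)\le K(\sigma)+\log|G|+O(\log n)$, and so $\log|G|\ge(H(p)-\eps)n$ for large $n$. By~\eqref{eq:mu},
\[
\mu_p(G)\ge2^{-\eps(1+H'(p))n}>\exp(-2\delta^2n).
\]
If $w$ has law $\mu_p$, then $d(\sigma+w,Z\uhr n)$ has mean $d(\sigma,Z\uhr n)*p$. By Hoeffding's inequality, it exceeds this mean by more than $\delta$ with probability at most $\exp(-2\delta^2n)$. So for all large $n$, some $w\in G$ has $d(\sigma+w,Z\uhr n)\le x*p+2\delta$. By~\eqref{eq:close}, $\dim(Z)\ge1-\delta-\Hb(x*p+2\delta)$. Let $\delta\to0$.
\end{proof}

To attain this bound we approximate a random sequence in two steps, as in successive refinement~\cite{EC}. Undoing the second step is then a cheap way to lower the dimension.

\begin{prop}\label{prop:opt-attained}
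Some optimally dimension $s$ sequence $X$ has $R_X(x)=1-H(x*p)$ for all $x\in[0,1/2]$. For this $X$ and $0<t<s$, we have $d(X,t)<\Worst(s,t)$.
\end{prop}

\begin{proof}
Fix $Y$ of dimension $1$. Let $e_1,e_2,\dots$ list each rational in $[0,1/2]$ infinitely often, and put $q_k=e_k*p$. Choose $1=a_1<a_2<\cdots$ with $n_{a_{k+1}}\ge kn_{a_k}$. For $a_k\le i<a_{k+1}$, take $u_i\in C^i_{\lfloor q_ki\rfloor}$ within distance $q_ki$ of $Y_i$, and then $v_i\in Q(i,e_k,p)$ within distance $pi+1$ of $Y_i+u_i$. Put $X_i=u_i+v_i$. Then $d(X,Y)\le p$, and
\[
K(X_i)\le(1-H(q_k))i+(H(q_k)-H(p))i+O(\log i)=si+O(\log i).
\]
So $\dim_P(X)\le s$. By~\eqref{eq:close}, $X$ has dimension exactly $s$ and $d(X,1)=p$.

Given a rational $e$, replace $X_i$ by $u_i$ on every stretch with $e_k=e$. The result is within distance $e$ of $X$. The initial segments that end with these stretches show that its dimension is at most $1-H(e*p)$. Continuity and Proposition~\ref{prop:opt-lower} give the formula for $R_X$.

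For $c\le x<1/2$ we have $x*p>x$, so $R_X(x)<1-H(x)=\Phi_{0,s}(x)$. On $[0,c]$ the function $R_X$ is convex, $\Phi_{0,s}$ is affine, and they agree at $0$. Thus $R_X<\Phi_{0,s}$ on all of $(0,1/2)$, which proves the last claim.
\end{proof}

For the other direction, we hide a repetition code inside a random code. The construction exploits the gap between $2^{1-s}-1$ and $2\sqrt{p(1-p)}$. The same two expressions arise in work of H\k{a}z{\l}a, Samorodnitsky, and Sberlo~\cite{HSS} comparing erasures with errors.

\begin{prop}\label{prop:worst-not-opt}
There is an $X$ of dimension exactly $s$ such that $d(X,t)=\Worst(s,t)$ for all $t<s$ and $d(X,1)>p$.
\end{prop}

\begin{proof}
Let $\theta=c/(1-c)=2^{H(p)}-1\in(0,1)$. Strict concavity of the logarithm gives
\[
H(p)=2\Bigl(p\log\tfrac1{\sqrt p}+(1-p)\log\tfrac1{\sqrt{1-p}}\Bigr)<2\log\bigl(\sqrt p+\sqrt{1-p}\bigr),
\]
so $\theta<2\sqrt{p(1-p)}$. For odd $k$, let $\pi_k$ be the $\mu_p$-probability that a string of length $k$ has more 1's than 0's. Considering weight $(k+1)/2$ alone shows that $\pi_k\ge(2\sqrt{p(1-p)})^k/O(k)$. So we may fix an odd $k\ge1/s$ with $\pi_k\ge\theta^k$. Put
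\[
\rho=\frac{1-\log(1+\theta^k)}k\in(0,s],\qquad\eta=-\frac{\log\bigl((1+\theta^k)(1-\pi_k)\bigr)}k>0.
\]
Divide $[0,n)$ into $\lfloor n/k\rfloor$ blocks of length $k$ and a remainder. Let $\Lambda_n$ be the group of strings that are constant on each block and $0$ on the remainder.

Let $D$ be a list of $2^{\lfloor\rho n\rfloor}$ independent uniform elements of $\Lambda_n$, and put $f(z)=\sum_{v\in D}\theta^{\wt(v+z)}$. Since $\theta^h+\theta^{k-h}\le1+\theta^k$ for $0\le h\le k$,
\[
Ef(z)\le2^{\rho n}\bigl((1+\theta^k)/2\bigr)^{\lfloor n/k\rfloor}\le2.
\]
By~\eqref{eq:chernoff} and a union bound, we can fix $D$ such that $f(z)\le n+5$ for all $z$. Next let $C$ be a list of $2^{\lfloor(s-\rho)n\rfloor}$ independent uniform elements of $2^n$. As $(1+\theta)/2=2^{-s}$, the mean of $\sum_{u\in C}f(u+z)$ is $|C||D|2^{-sn}\le1$. By~\eqref{eq:chernoff} again, we can fix $C$ such that
\begin{equation}\label{eq:theta}
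\sum_{w\in C+D}\theta^{\Delta(w,z)}\le2+(n+1)(n+5)\qquad\text{for all }z\in2^n.
\end{equation}
This remains true, and becomes decidable, when $\theta$ is replaced by $\lfloor\theta n\rfloor/n$. Let $(C_n,D_n)$ be the first pair of lists of the given sizes, with $D_n$ in $\Lambda_n$, that satisfies the modified inequality. Then $\langle C_n+D_n\rangle$ is a source, and uniformly in $x$,
\[
\spr_{C_n+D_n}(x)\ge s+x\log\theta-o(1)=L_c(x)-o(1).
\]
Let $X$ be typical for this source. Then $\dim_P(X)\le s$, and $R_X\ge L_c$ by Lemma~\ref{lem:spread}. So $X$ has dimension exactly $s$ and $R_X(c)=1-H(c)$. By Corollary~\ref{cor:worst}, $d(X,t)=\Worst(s,t)$ for all $t<s$.

Now let $Y$ be any sequence, and put $\delta_i=d(X_i,Y_i)$. We can write $Y_i=u+v+w$, with $u$ from $C_i$, $v\in\Lambda_i$, and $\wt(w)\le\delta_ii$. By complementing blocks of $v$ and $w$ simultaneously, we can arrange that 1's are in the minority in every block of $w$. The strings with this property have total $\mu_p$-measure $(1-\pi_k)^{\lfloor i/k\rfloor}$, so~\eqref{eq:mu} bounds the number of possible $w$. Describing $u$, $v$, and $w$ in turn, we get
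\begin{align*}
\frac{K(Y_i)}i&\le(s-\rho)+\frac1k+\frac{\log(1-\pi_k)}k+H(p)+H'(p)(\delta_i-p)+o(1)\\
&=1-\eta+H'(p)(\delta_i-p)+o(1).
\end{align*}
Hence $\dim(Y)\le1-\eta+H'(p)(d(X,Y)-p)$, and so $d(X,1)\ge p+\eta/H'(p)$.
\end{proof}

\section{Prescribing the nearest sequence}\label{sec:nearest}

For the first part of Theorem~\ref{thm:nearest}, we move from $Y$ to a sequence $U$ of low dimension as efficiently as possible, and let $X$ be a random point on the way. Random erasure and the ternary entropy identity are used as in \cite[Section 6]{GoMSW}. The additional point is that $U$ can be recovered from $X$.

\begin{proof}[Proof of Theorem~\ref{thm:nearest}(1)]
Let $q=H^{-1}(t)$. The expression $H(e)-H(e-r)$ is at least $t-s$ when $e=r$, and at most $t-s$ when $e=q$. Fix $e\in[r,q]$ at which it equals $t-s$, and fix $a$ with $a*e=q$. Let $U_i$ be the lexicographically first among the elements of $Q(i,a,e)$ nearest to $Y_i$, and let $N=U+Y$. Then $\dim_P(U)\le t-H(e)$. Since $\wt(Y_i)=qi\pm o(i)$, we have $\wt(N_i)\le ei+o(i)$. Since $\dim(Y)=t$, it now follows from~\eqref{eq:close} that $\wt(N\uhr n)/n\to e$.

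Obtain $W$ from $N$ by erasing each 1 independently with probability $r/e$. By the law of large numbers and~\eqref{eq:random}, we can fix an outcome such that $W$ has density $e-r$ and
\[
K(W\uhr n\mid U\uhr n,N\uhr n)\ge eH(r/e)n-o(n).
\]
Let $X=U+W$. Then $d(X,Y)=r$ and $d(X,U)=e-r$, so by~\eqref{eq:close}, $\dim_P(X)\le t-H(e)+H(e-r)=s$. If $d(X,Z)<r$, then $d(U,Z)<e$, and therefore $\dim(Z)<t$. Thus $d(X,t)=r$.

It remains to show that $\dim(X)\ge s$. If $u\in Q(i,a,e)$ and $\Delta(X_i,u)\le\Delta(X_i,U_i)$, then
\[
\Delta(Y_i,u)\le\Delta(Y_i,X_i)+\Delta(X_i,u)\le\Delta(Y_i,X_i)+\Delta(X_i,U_i)=\Delta(Y_i,U_i).
\]
So equality holds throughout, and $u$ does not precede $U_i$. That is, $U_i$ is also the first element of $Q(i,a,e)$ nearest to $X_i$. Hence for $n=n_j$, the string $X\uhr n$ and $o(n)$ further bits determine $U\uhr n$ and $W\uhr n$. To recover $N\uhr n$ as well, it suffices to say which 0's of $W\uhr n$ came from erasures. Therefore, up to $o(n)$,
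\begin{align*}
tn+eH(r/e)n&\le K(U\uhr n,N\uhr n,W\uhr n)\\
&\le K(X\uhr n)+(1-e+r)H\Bigl(\frac r{1-e+r}\Bigr)n.
\end{align*}
Computing the entropy of the distribution $(e-r,r,1-e)$ in two ways gives
\[
H(e)+eH(r/e)=H(e-r)+(1-e+r)H\Bigl(\frac r{1-e+r}\Bigr).
\]
So $\dim(X)\ge t-H(e)+H(e-r)=s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nearest}(2)]
The hypotheses give $r>0$, $t+H(r)\ge s$, and $t\le\Phi_{0,s}(r)$. In particular, $(r,t)\in\T$. Let $C_i$ be the covering codes that witness that $Y$ is a $t$-codeword. Since $\dim(Y)=t$, it is typical for $\langle C_i\rangle$. Take $D_i$ from Lemma~\ref{lem:noisy} with $e=r$ and $S=s$. Choose $W$, with each $W_i$ from $D_i$, such that $X=Y+W$ is typical for $\langle C_i+D_i\rangle$. Then $d(X,Y)=r$ and $\dim_P(X)\le s$. By Lemma~\ref{lem:spread}, $R_X\ge\Psi$ for every continuous, convex, nonincreasing $\Psi\le\min\{s,\Phi_{r,t}\}$.

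One such function is $s-\Hb$, because $\Phi_{r,t}+\Hb\ge\Phi_{r,t}(0)=t+H(r)\ge s$. So $X$ has dimension exactly $s$.

To see that $d(X,t)=r$, we need another such $\Psi$ that exceeds $t$ on $[0,r)$. If $t=0$, take $s\Phi_{r,0}$. If $t>0$, take $L_c$, where $c=c(r,t)<1/2$. It is a strictly decreasing supporting line of $\Phi_{r,t}$ at $(r,t)$. Since $\Phi_{0,s}$ is admissible,
\[
c\ge c(r,\Phi_{0,s}(r))\ge c(0,s)=1-2^{s-1},
\]
so $L_c\le L_c(0)=1+\log(1-c)\le s$, as required.
\end{proof}

\section{Increasing dimension}

Let $G_X(x)=\sup\{\dim(Y):d(X,Y)\le x\}$. If $X$ is within distance $e$ of a sequence of dimension $t$, then by~\eqref{eq:close},
\[
G_X(x)\le\Gamma_{e,t}(x):=\min\{1,\,t+\Hb(e+x)\}.
\]
The two extremes in Theorem~\ref{thm:old}(1) correspond to $\Gamma_{0,s}$ and $\Gamma_{H^{-1}(s),0}$, and curves of this form appear for finite strings in~\cite{KV}. We have seen that every $R_X$ is a lower envelope of the functions $\Phi_{e,t}$, which come from noisy codewords. One might expect the same of $G_X$ and the functions $\Gamma_{e,t}$.

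\begin{prop}\label{prop:raising}
There is an $X$ such that $G_X$ is not the pointwise infimum of any family of functions $\Gamma_{e,t}$ with $e\in[0,1/2]$ and $t\in[0,1]$.
\end{prop}

\begin{proof}
Let $X$ be a concatenation of independent blocks, each equal to $111$ with probability $a=0.08$ and to $000$ otherwise. For $w\in2^3$ let $f(w)=\wt(w)$, except that $f(111)=1$. Then $f(w)-f(u)\le\Delta(u,w)$ for all $u,w$. For $z\in(0,1)$, consider the distribution $\nu_z(w)=z^{f(w)}/\bigl((1+z)(1+3z)\bigr)$. Let $g(z)<1$ be one third of its entropy, and put
\[
x(z)=\frac{E_{\nu_z}f-a}3=\frac13\Bigl(\frac z{1+z}+\frac{3z}{1+3z}-a\Bigr).
\]
Differentiating shows that $g'(z)=x'(z)\log(1/z)=x'(z)H'\bigl(\frac z{1+z}\bigr)$.

We claim that almost surely $G_X(x(z))=g(z)$ for all $z$ near $0.1$. The average of $f$ over the blocks of $X$ tends to $a$. So if $d(X,Y)\le x(z)$, the average of $f$ over the blocks of $Y$ has upper limit at most $E_{\nu_z}f$. For rational $z$, coding $Y$ according to the product of copies of $\nu_z$ then gives $\dim(Y)\le g(z)$.

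Conversely, for $z$ near $0.1$ we have $\nu_z(111)<a<\nu_z(\{w:\wt(w)\ge2\})$. So a block $u$ of $X$ can be coupled with a block $w$ of law $\nu_z$ in such a way that $u=111$ whenever $w=111$, and $u=000$ whenever $\wt(w)\le1$. Under this coupling $\Delta(u,w)=f(w)-f(u)$. Using it independently on every block almost surely produces a $Y$ with $d(X,Y)=x(z)$ and, by~\eqref{eq:random}, $\dim(Y)\ge g(z)$. This proves the claim for rational $z$, and monotonicity of $G_X$ gives the rest.

Suppose $G_X$ were an infimum as in the statement. By compactness, some $\Gamma_{e,t}\ge G_X$ would agree with $G_X$ at $x(0.1)$. Then $t+\Hb(e+x(z))-g(z)$ has a local minimum at $z=0.1$. Its derivative is
\[
x'(z)\Bigl(\Hb{}'(e+x(z))-H'\bigl(\tfrac z{1+z}\bigr)\Bigr),
\]
so $e+x(z)=z/(1+z)$ at $z=0.1$. But
\[
x'(0.1)=\frac13\Bigl(\frac1{1.21}+\frac3{1.69}\Bigr)>\frac1{1.21},
\]
and the right side is the derivative of $z/(1+z)$ at $0.1$. So for slightly larger $z$ we have $e+x(z)>z/(1+z)$, and the derivative above is negative. This contradicts minimality.
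\end{proof}

\begin{question}
Which functions have the form $G_X$?
\end{question}

\end{document}
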